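# Continuity of the Surplus without Permutation Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal eigenvector of a mutation–selection model defines both a quantum magnetization and a population surplus. Baldwin, Shivam, Sondhi and Kardar showed that, for permutation-symmetric fitness, the surplus stays continuous when the magnetization jumps. For spin chains they gave numerical evidence. We prove the effect with no symmetry assumption. For increasing, supermodular fitness, with any interaction graph and any many-body couplings, the surplus obeys a sharp Lipschitz bound in the mutation rate that does not involve the sequence length. Lipschitz continuity extends to every power $\beta\le1$ of the eigenvector and can fail for every $\beta>1$. In every dimension we obtain nearest-neighbor models whose magnetization jumps, or has exponent at most $1/3$, while the surplus has exponent exactly $1$. A second form of the argument covers multi-spin ferromagnets and power-law chains.

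## I. Introduction

Selection concentrates a population of sequences near the wild type, and mutation spreads it out. An abrupt change in this balance is called an error threshold [2]. In the standard continuous-time model, the equilibrium population is also the ground state of a transverse-field Ising Hamiltonian [3], so that an error threshold is a quantum phase transition. This paper asks whether the population can jump at such a transition.

Let $x\in\{0,1\}^N$ be a sequence, with $x_i=1$ for wild type. Put $\sigma_i=2x_i-1$ and $n=\sum_ix_i$. The sequence reproduces at rate $F(x)$. Site $i$ mutates at rate $u_i>0$ and reverts at rate $v_i>0$. Mutation is reversible with respect to the product measure $\pi$ with $\pi(x_i=1)=a_i=v_i/(u_i+v_i)$. Writing the population as $\pi\psi$, its evolution is

$$\partial_t\psi=(L+F)\psi,\qquad L\psi(x)=\sum_i\big[u_ix_i+v_i(1-x_i)\big]\big[\psi(x^i)-\psi(x)\big],\tag{1}$$

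where $x^i$ is $x$ with site $i$ flipped. From now on $\psi>0$ is the principal eigenvector of $L+F$, with eigenvalue $\Lambda$. Then $\sqrt\pi\,\psi$ is the ground state of

$$H=-F+\sum_i\big[u_ix_i+v_i(1-x_i)\big]-\sum_i\sqrt{u_iv_i}\,\hat\sigma^x_i .\tag{2}$$

For $\beta>0$, let $E_\beta$ be the expectation under

$$\nu_\beta\propto\pi\psi^\beta,\qquad\text{and set}\quad\mu_\beta=\frac1NE_\beta\sum_i\sigma_i .\tag{3}$$

Thus $\mu_1$ is the surplus and $\mu_2$ is the magnetization; $\nu_2$ is the ancestral distribution of Ref. [4]. For $u_i=v_i$ this is the family introduced by Baldwin, Shivam, Sondhi and Kardar [1].

Those authors showed that $\mu_1$ is continuous at discontinuous transitions of $\mu_2$ when $F=Nf(N^{-1}\sum_i\sigma_i)$ with $f$ increasing. In such symmetric models the mean fitness determines the surplus, as was observed earlier [4,5]. Extensions of this large-$N$ theory still reduce the sequence to a few collective variables [6]. The Ising chain is exactly solvable [3], but for other non-symmetric models Ref. [1] relies on chains of about twenty sites.

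The surplus is also a surface magnetization [7]. Continuous surface order at a first-order bulk transition is familiar from Landau theory [8], and there is a rigorous theory of the semi-infinite classical Ising model with pair couplings [9,10]. We know of no earlier continuity bound for a general class of non-symmetric landscapes.

We prove such a bound at every finite $N$. For example, if $u_i=v_i=\Gamma$, every mutation costs at least $s$, and $F$ is supermodular, then

$$\left|\frac{d\mu_1}{d\Gamma}\right|\le\frac2s .\tag{4}$$

The strength and range of the epistasis play no role. The idea is that the mean fitness equals an eigenvalue and so cannot jump, while a monotone coupling shows that the population cannot move without changing its mean fitness. Controlling ordered measures through a single expectation goes back to Lebowitz and Martin-Löf [11] and Lebowitz [12].

Section II proves the general bound, gives a relaxation estimate, and shows that $\beta=1$ is the exact limit of validity. Section III treats lattice models. Section IV discusses the surface interpretation and what remains open.

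## II. Exact bounds for cooperative models

### A. Definitions & notation

Sequences are ordered coordinatewise. Let $\nabla_iU(x)$ be the value of $U$ with $x_i$ set to $1$, minus its value with $x_i$ set to $0$. Write

$$U\preceq U'\quad\text{if}\quad\nabla_iU(x)\le\nabla_iU'(y)\ \text{ for all $i$ and all } x\le y .$$

We call $F$ **cooperative** if $0\preceq F$ and $F\preceq F$. That is, $F$ is increasing and supermodular: each wild-type allele is beneficial, and at least as beneficial in a better background. Examples are $\sum_AJ_A\prod_{i\in A}x_i$ with arbitrary $J_A\ge0$, convex increasing functions of positively weighted sums of the $x_i$, and sums of these.

Three selection coefficients enter the bounds:

$$S=\max_{i,x}\nabla_iF,\qquad s_0=\min_{i,x}\nabla_iF,\qquad s=\max_{0\le\kappa\le1}(1-\kappa)\min_i\mathbb E\,\nabla_iF(\eta).\tag{5}$$

Here the $\eta_j$ are independent Bernoulli variables of mean $\kappa a_j$. Taking $\kappa=0$ gives $s\ge s_0$, but $s$ can be of order one even when $s_0=0$.

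Finally, put $W=\log\psi$ and $r_i=e^{\nabla_iW}$.

The class places no restriction on the ferromagnetic behavior of $H$. Take any supermodular $F_0$ and any positive transverse fields $t_i$. Choose $u_iv_i=t_i^2$ and $u_i-v_i=c>\max|\nabla_iF_0|$. Then $F=F_0+cn$ is cooperative, and (2) equals $-F_0-\sum_it_i\hat\sigma_i^x$ up to a constant.

### B. Finite-$N$ analysis

We need two comparison lemmas, proved in Appendix A.

**Lemma 1.** If $F\preceq F'$, then the corresponding eigenvectors satisfy $W\preceq W'$.

**Lemma 2.** Let $\nu\propto\pi e^U$ and $\nu'\propto\pi e^{U'}$ with $U\preceq U'$. There is a coupling $X\le X'$ of $\nu$ and $\nu'$. If also $0\preceq U$ and $F$ is cooperative, then

$$s\,(E'n-En)\le E'F-EF\le S\,(E'n-En).\tag{6}$$

For the additive landscape $cn$ with $c\ge0$, the ratio $r_i$ is a constant solving $v_i(r_i-1)+u_i(1-1/r_i)=c$. A cooperative $F$ satisfies $s_0n\preceq F\preceq Sn$, so Lemma 1 gives

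$$1+\frac{s_0}{u_i+v_i}\le r_i(x)\le1+\frac S{v_i}.\tag{7}$$

The other ingredient is an exact sum rule. Average the identity $\Lambda=F+L\psi/\psi$ over $\nu_\beta$. Given the other sites, $x_i=1$ has probability $v_ir_i^\beta/(u_i+v_ir_i^\beta)$. The $i$th term of $L\psi/\psi$ is $u_i(1/r_i-1)$ if $x_i=1$, and $v_i(r_i-1)$ otherwise. Hence

$$\Lambda=E_\beta F+\sum_iE_\beta\,\varphi_{i,\beta}(r_i),\qquad
\varphi_{i,\beta}(r)=\frac{u_iv_i\,(r-1)(1-r^{\beta-1})}{u_i+v_ir^\beta}.\tag{8}$$

At $\beta=1$ this is the familiar identity $\Lambda=E_1F$.

For $\beta\le1$, the function $\varphi_{i,\beta}$ is nondecreasing on $r\ge1$. Indeed, both $1-r^{\beta-1}$ and $(r-1)/(u_i+v_ir^\beta)$ are nonnegative and nondecreasing there. The derivative of the latter has numerator $u_i+v_ir^{\beta-1}[r-\beta(r-1)]>0$.

Now let $F$ be cooperative with $s>0$, let $G$ be increasing, and let primes refer to $F+\theta G$ with $\theta>0$. Since $0\preceq F\preceq F+\theta G$, Lemma 1 gives $0\preceq W\preceq W'$. Under the coupling of $\nu_\beta$ and $\nu'_\beta$ we therefore have $1\le r_i(X)\le r_i'(X')$. Subtracting the two versions of (8) gives

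$$\Lambda'-\Lambda\ge E'_\beta F-E_\beta F+\theta E'_\beta G\qquad(\beta\le1),$$

with equality at $\beta=1$.

The eigenvalue is simple, so everything is smooth in $\theta$, and $\partial_\theta\Lambda=E_2G$ by first-order perturbation theory. Apply (6), divide by $\theta$, and let $\theta\downarrow0$:

$$0\le\partial_\theta\mu_\beta\le\frac{2\,(E_2G-E_\beta G)}{sN}\quad(\beta\le1),\qquad
\partial_\theta\mu_1\ge\frac{2\,(E_2G-E_1G)}{SN}.\tag{9}$$

### C. Results

Let $\Gamma$ be a common factor multiplying all mutation rates, and put $\bar u=N^{-1}\sum_iu_i$.

**Theorem 1.** Let $F$ be cooperative with $s>0$, and let $0<\beta\le1$. The following hold for every $N$.

(a) The response to the mutation rate satisfies $0\le-\Gamma\partial_\Gamma\mu_\beta\le2S/s$. For the surplus,

$$\frac2S\min_i\frac{u_iv_i}{u_i+v_i}\Big(\frac{s_0}{u_i+v_i+s_0}\Big)^2\le-\Gamma\partial_\Gamma\mu_1\le\frac{2\bar u}s .\tag{10}$$

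(b) If $F'$ is any landscape with $\nabla_iF'\le\nabla_iF+\epsilon$ for all $i$, where $\epsilon\ge0$, then $\mu_\beta[F']\le\mu_\beta[F]+2\epsilon/s$. Within the cooperative class, $\mu_\beta$ is therefore Lipschitz in all selection coefficients at once.

(c) For the landscape $F+hn$ at $h=0$,

$$\frac{\mu_2-\mu_1}S\le\partial_h\mu_1\le\frac{\mu_2-\mu_1}s .\tag{11}$$

*Proof.* (a) Dividing all rates by $1+\theta$ changes $\nu_\beta$ in the same way as multiplying $F$ by $1+\theta$. So $-\Gamma\partial_\Gamma$ is $\partial_\theta$ with $G=F$. The first claim follows from (9) and $\max F-\min F\le NS$.

For $\beta=1$, use (8) at $\beta=1$ and at $\beta=2$:

$$E_2F-E_1F=\sum_iE_2\,\frac{u_iv_i(r_i-1)^2}{u_i+v_ir_i^2}.$$

Since $r_i\ge1$, the fraction lies between $\frac{u_iv_i}{u_i+v_i}(1-1/r_i)^2$ and $u_i$. Together with (7) and (9), this gives (10).

(c) Take $G=n$ in (9).

(b) We have $F'\preceq F+\epsilon n$, so $\mu_\beta[F']\le\mu_\beta[F+\epsilon n]$ by the two lemmas. Adding $hn$ with $h\ge0$ keeps $F$ cooperative and does not decrease $s$. Thus (9) gives $\partial_h\mu_\beta\le2/s$ on $[0,\epsilon]$, and we integrate. ∎

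Equation (4) is the case $u_i=v_i=\Gamma$ of (10). Its constant is optimal: for $F=sn$ one has $\mu_1=(\sqrt{s^2+4\Gamma^2}-2\Gamma)/s$, whose slope tends to $-2/s$ as $\Gamma\to0$.

Equation (11) explains why the two order parameters behave differently. The magnetization controls the *derivative* of the surplus, so a jump in $\mu_2$ can only change the slope of $\mu_1$.

The same mechanism rules out long-lived metastable populations.

**Theorem 2.** Let $F$ be cooperative with $s_0>0$. From any initial population, the surplus at time $t$ satisfies

$$|\mu_1(t)-\mu_1|\le\frac2{s_0t}\log\Big(1+\frac S{\min_iv_i}\Big).$$

The proof is in Appendix B. It makes no assumption on the spectral gap of $H$, and so applies at first-order transitions as well.

### D. Arbitrary $\beta$

For $\beta>1$ the function $\varphi_{i,\beta}$ is negative on $r>1$, and it can compensate a jump in fitness. The following theorem, proved in Appendix C, shows that this happens.

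**Theorem 3.** Fix $\beta>1$. Take $u_i=v_i=\Gamma$ and $F=Nf(n/N)$, where $f(y)=y^k+y/k$ and $k$ is a large enough integer. This landscape is cooperative, with $s\ge1/k$ and $S\le k+1$. There are a constant $w>0$ and a bounded sequence $\Gamma_N\ge1/2$ such that, for every $0<\epsilon\le1/4$,

$$\liminf_{N\to\infty}\big[\mu_\beta(\Gamma_N-\epsilon)-\mu_\beta(\Gamma_N+\epsilon)\big]\ge4w .$$

The population value $\beta=1$ is thus exactly the largest power for which continuity holds throughout the class.

## III. Results for short-range and power-law models

### A. Pair epistasis

On a $d$-dimensional torus, take

$$F=J\sum_{\langle ij\rangle}x_ix_j+hn,\qquad u_i=(q-1)\Gamma,\quad v_i=\Gamma,$$

with $J>0$, $h\ge0$ and $q>2$. For integer $q$, this is exactly the Hermitian model with $q$ letters per site, in which every substitution has rate $\Gamma$ and fitness depends only on which sites are wild type. Here $S=2dJ+h$ and $s\ge\max(h,dJ/2q)$.

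By Theorem 1, $\mu_\beta$ is locally Lipschitz in $\Gamma>0$ for all $\beta\le1$, uniformly in $N$. If $h>0$, the slope of $\mu_1$ is also bounded away from zero. The surplus then has exponent exactly $1$ at every $\Gamma$.

Up to a constant, the Hamiltonian (2) is

$$H=-\frac J4\sum_{\langle ij\rangle}\hat\sigma^z_i\hat\sigma^z_j-b\sum_i\hat\sigma_i^z-\Gamma\sqrt{q-1}\sum_i\hat\sigma_i^x,\qquad b=\frac{dJ+h-(q-2)\Gamma}2 .$$

The longitudinal field $b$ changes sign at $\Gamma_*=(dJ+h)/(q-2)$. At that point the ratio of transverse field to coupling is

$$g=4\Big(d+\frac hJ\Big)\frac{\sqrt{q-1}}{q-2},$$

which decreases from $\infty$ to $0$ as $q$ increases. Let $g_c\in(0,\infty)$ be the critical ratio of the quantum Ising model. As $N\to\infty$, two kinds of transition occur.

- **If $g<g_c$, the magnetization jumps at $\Gamma_*$.** In the chain, $g_c=1$, and the jump is from $m$ to $-m$ with $m=(1-g^2)^{1/8}$ [13]. For example, take the amino-acid value $q=20$ with $d=1$ and $h=0$. Then $\Gamma_*=J/18$ and $m=(5/81)^{1/8}\approx0.71$. The surplus remains Lipschitz.

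- **If $g=g_c$, the transition is continuous, with different exponents.** The critical spontaneous magnetization vanishes [13,15], and $\mu_2\ge c\,b^{1/3}$ at the critical ratio for small $b>0$ [14]. Lowering the transverse field only increases $\mu_2$. Hence $\mu_2$ tends to zero as $\Gamma\uparrow\Gamma_*$, with $\mu_2\ge c'(\Gamma_*-\Gamma)^{1/3}$. For $h>0$, by contrast, $\mu_1(\Gamma)-\mu_1(\Gamma_*)$ lies between two positive multiples of $\Gamma_*-\Gamma$.

The first-order transition can still be visible in the surplus. In the chain, vary $h$ through the threshold. Since $\mu_1\le\mu_2$ and $\mu_1$ is continuous, $-1\le\mu_1\le-m$ there. By (11), the limiting slope is at most $(1-m)/s$ on the left and at least $2m/S$ on the right. For a threshold at fixed $h>0$ and large $q$, the surplus therefore has a corner.

### B. Multi-spin ferromagnets

A second class requires neither monotonicity nor supermodularity. On a torus, let $u_i=v_i=\Gamma$ and

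$$F=\sum_AJ_A\sigma_A+h\sum_i\sigma_i,\qquad\sigma_A=\prod_{i\in A}\sigma_i,\tag{12}$$

with translation-invariant $J_A\ge0$ and $h\ge0$. We write $\langle\cdot\rangle_\beta$ for $E_\beta$.

**Theorem 4.** Suppose $\sigma_B=\sigma_{A_1}\cdots\sigma_{A_\ell}$, where each $A_j$ has at most $k$ sites, has $N$ distinct translates, and satisfies $J_{A_j}\ge J>0$. Then both $-\partial_\Gamma\langle\sigma_B\rangle_1$ and $\partial_h\langle\sigma_B\rangle_1$ lie between $0$ and

$$\frac\ell J\Big(1+\frac{2k\Gamma}J\Big)^{\ell-1}.$$

The proof is in Appendix D.

The surplus is therefore Lipschitz whenever a single spin is a product of a bounded number of interaction terms. An example is the local cubic fitness $\sum_i(\sigma_i\sigma_{i+1}\sigma_{i+2}+\sigma_i\sigma_{i+1}\sigma_{i+3})$, for which $\sigma_0=(\sigma_0\sigma_1\sigma_2)(\sigma_{-1}\sigma_0\sigma_1)(\sigma_{-1}\sigma_0\sigma_2)$.

Suppose instead that $F$ is even at $h=0$ and contains a nearest-neighbor term. Define the spontaneous surplus $m_1(\Gamma)=\lim_{h\downarrow0}\limsup_N\mu_1$. Griffiths' inequalities and Theorem 4 give, for any site $z$ and for $\Gamma,\Gamma'$ in a bounded interval,

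$$\mu_1(\Gamma,h)^2\le\langle\sigma_0\sigma_z\rangle_{1,\Gamma,h}\le\langle\sigma_0\sigma_z\rangle_{2,\Gamma',0}+C_z\big(h+|\Gamma-\Gamma'|\big).$$

Consequently, at any transition point $\Gamma_c$,

$$\limsup_{\Gamma\to\Gamma_c}m_1(\Gamma)^2\le\inf_z\,\lim_{\Gamma'\downarrow\Gamma_c}\limsup_N\,\langle\sigma_0\sigma_z\rangle_{2,\Gamma',0}.\tag{13}$$

The right side involves only the paramagnetic side. If that phase has no long-range order on reaching $\Gamma_c$, the surplus vanishes continuously, however large the jump in magnetization.

### C. Power-law chains

Take (12) on a ring of even length, with pair couplings $J_r=\sum_{j\in\mathbb Z}|r+jN|^{-1-\alpha}$. The case $\alpha=1/2$ is the periodic version of the model $F_{3/2}$ of Ref. [1]. Let $\Gamma_c$ be the threshold for spontaneous magnetization, and take upper limits as $N\to\infty$.

**Theorem 5.** For $0<\alpha<2/3$, at $\Gamma=\Gamma_c$ and for all $h>0$,

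$$\mu_1\le C\,(h\mu_2)^{(2-\alpha)/(4+2\alpha)} .$$

The proof is in Appendix E.

Björnberg and Grimmett [14] prove $\mu_2\ge ch^{1/3}$ at $\Gamma_c$ for nearest-neighbor couplings, and state that their results extend to summable couplings. With that extension, Theorem 5 gives

$$\mu_1\le C\mu_2^{(4-2\alpha)/(2+\alpha)}$$

for small $h$. The power exceeds $1$ throughout $\alpha<2/3$. For $F_{3/2}$ we get $\mu_1\le C\mu_2^{6/5}$, so the two order parameters have different exponents in $h$.

## IV. Discussion & conclusion

The continuity of the surplus does not depend on a mean-field reduction. It follows from a sum rule and an ordering of populations, and both survive on arbitrary interaction graphs.

In the surface picture, $\Lambda=E_1F$ equates a surface energy with a bulk free-energy density. It is a lattice counterpart of the field-theoretic result that these two quantities have the same singularity [16]. For cooperative fitness, Theorem 1 then excludes any jump of the surface magnetization, whether at bulk coexistence or at a separate surface transition. Larger integer $\beta$ corresponds to several half-spaces glued together, where discontinuities are known to occur in the critical Ising chain [17].

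Several questions remain.

- We have not shown that supermodularity is necessary. Reference [1] does not need it for symmetric landscapes, so its non-convex examples lie outside Theorem 1.
- The counterexample for $\beta>1$ is a mean-field model.
- Theorem 5 separates the exponents in $h$. It does not determine the surplus exponent in $\Gamma$.
- The frustrated four-spin chain of Ref. [1] belongs to neither class treated here.

## Appendix A: Ordering of populations

For nonnegative functions, write $\psi\lhd\psi'$ if

$$\psi(x)\psi'(y)\le\psi(x\wedge y)\,\psi'(x\vee y)\quad\text{for all }x,y .$$

Then $e^U\lhd e^{U'}$ is equivalent to $U\preceq U'$. For one direction, add the sites of $x\setminus y$ one at a time to both $x\wedge y$ and $y$. For the other, take $x\setminus y$ to be a single site.

*Proof of Lemma 1.* This is a standard total-positivity argument [18]. The kernel $K=e^{\tau L}$ is a product of $2\times2$ matrices with positive entries and determinants $e^{-\tau(u_i+v_i)}>0$. Checking site by site gives

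$$K(x,z)K(y,z')\le K(x\wedge y,z\wedge z')\,K(x\vee y,z\vee z').$$

The four-functions theorem [18] states that, for nonnegative functions, $f_1(z)f_2(z')\le f_3(z\wedge z')f_4(z\vee z')$ for all $z,z'$ implies $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Apply it to

$$K(x,\cdot)\psi,\qquad K(y,\cdot)\psi',\qquad K(x\wedge y,\cdot)\psi,\qquad K(x\vee y,\cdot)\psi' .$$

It shows that $\psi\lhd\psi'$ implies $K\psi\lhd K\psi'$. If $F\preceq F'$, multiplication by $e^{\tau F}$ and $e^{\tau F'}$ also preserves the relation. The Trotter formula now gives

$$\psi_0\lhd\psi_0'\ \Longrightarrow\ e^{t(L+F)}\psi_0\lhd e^{t(L+F')}\psi_0' .\tag{A1}$$

Take $\psi_0=\psi_0'=1$, normalize, and let $t\to\infty$. ∎

*Proof of Lemma 2.* Since $\pi$ is a product measure, $\pi e^U\lhd\pi e^{U'}$. Holley's theorem [19] states that this relation yields a coupling $X\le X'$. The upper bound in (6) follows at once.

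For the lower bound, mark each site independently with probability $\kappa$. Visit the marked sites in a fixed order. At site $j$, redraw both $X_j$ and $X_j'$ from their conditional laws, using one new uniform variable $\xi_j$ for the two copies. Call the final pair $(Y,Y')$. It has the same marginals, and $Y\le Y'$ because $U\preceq U'$.

Since $0\preceq U$, each conditional probability of a $1$ is at least $a_j$. Hence $Y\ge\eta$, where

$$\eta_j=\mathbf 1\{j\text{ is marked and }\xi_j\le a_j\}.$$

These variables have the law required in (5). Telescoping and using cooperativity,

$$F(Y')-F(Y)\ge\sum_i(Y_i'-Y_i)\nabla_iF(Y)\ge\sum_i\mathbf 1\{i\text{ unmarked}\}\,(X_i'-X_i)\,\nabla_iF(\eta).$$

The three factors in each term are independent, because $\nabla_iF(\eta)$ does not involve site $i$. Take expectations and maximize over $\kappa$. ∎

## Appendix B: Relaxation of the surplus

Let $E_t^+$ and $E_t^-$ describe the populations descended from one individual of sequence $\mathbf 1$ and $\mathbf 0$, respectively. Every nonnegative $\psi_0$ satisfies $\delta_{\mathbf 0}\lhd\psi_0\lhd\delta_{\mathbf 1}$. By (A1) and Holley's theorem, every population at time $t$ lies stochastically between these two. This includes the stationary population.

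Taking $\psi_0$ to be one of the two populations at a later time shows that $E_t^+F$ is nonincreasing and $E_t^-F$ is nondecreasing.

The population descended from $z$ has size $Z_t(z)=(e^{t(L+F)}1)(z)$, and $\partial_t\log Z_t$ is its mean fitness. Apply (A1) to $F\preceq Sn$, starting from $1$ and from the principal eigenvector of $L+Sn$. This gives $\nabla_i\log Z_t\le\log(1+S/v_i)$. Therefore

$$t\,(E_t^+F-E_t^-F)\le\int_0^t(E_\tau^+F-E_\tau^-F)\,d\tau=\log\frac{Z_t(\mathbf 1)}{Z_t(\mathbf 0)}\le\sum_i\log\Big(1+\frac S{v_i}\Big).$$

The monotone coupling gives $E_t^+F-E_t^-F\ge s_0(E_t^+n-E_t^-n)$, and Theorem 2 follows. ∎

## Appendix C: Discontinuity for $\beta>1$

Here $\psi$ depends only on $n$. Write $\rho_j=\psi(j+1)/\psi(j)$, which is nondecreasing in $j$ by Lemma 1. With $y=j/N$ and $p_j=\nu_\beta(n=j)$,

$$\frac\Lambda N=f(y)+\Gamma\Big[\frac y{\rho_{j-1}}+(1-y)\rho_j-1\Big],\qquad\frac{p_{j+1}}{p_j}=\frac{N-j}{j+1}\,\rho_j^\beta .\tag{C1}$$

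**A forbidden band.** Put $\rho_*=3^{1/\beta}\in(1,3)$. At $y=3/4$ and $\rho_{j-1}=\rho_j=\rho_*$, the bracket equals $(\rho_*-1)(\rho_*-3)/(4\rho_*)<0$. By continuity we can choose $\delta>0$, and then $c>0$ and $0<w<1/20$, so that the following hold in the window $|y-3/4|\le2w$ for large $N$:

- The bracket is at most $-c$ if $\rho_{j-1}\ge\rho_*-\delta$ and $\rho_j\le\rho_*+\delta$.
- If $\rho_j<\rho_*-\delta$, then $p_{j+1}/p_j\le e^{-c}$.
- If $\rho_j>\rho_*+\delta$, then $p_{j+1}/p_j\ge e^c$.

Choose $k$ so that $f(0.85)<\min(c/4,1/10)$, and let $\Gamma\ge1/4$. The variational principle gives $\Lambda\ge\sum_x\pi(x)F(x)\ge0$. So (C1) excludes the first case.

Each $j$ in the window thus has $\rho_{j-1}<\rho_*-\delta$ or $\rho_j>\rho_*+\delta$. Because $\rho_j$ is monotone, the weights grow geometrically from $j$ toward one end of the window. Hence

$$p_j\le e^{-c(wN-1)}\qquad\text{whenever }|j/N-3/4|\le w .$$

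Let $P_+$ and $P_-$ be the probabilities above and below this band. Then $P_++P_-\to1$, uniformly in $\Gamma\ge1/4$.

**Crossing the band.** At $\Gamma=1/2$, the trial state $\mathbf 1$ gives $E_1f=\Lambda/N\ge f(1)-1/2$. Since $f\le1/10$ on and below the band, $\nu_1$ gives probability at least $0.4$ to the region above it. As $W\preceq\beta W$, Lemma 2 gives $P_+\ge0.4$.

Next choose $\Gamma_2$ with $(1+(k+1)/\Gamma_2)^\beta\le2$. By (7), $\nu_\beta$ at $\Gamma_2$ is dominated by independent sites of mean $2/3$, so $P_+\to0$. For large $N$ there is therefore a $\Gamma_N\in(1/2,\Gamma_2)$ with $P_+=1/3$.

**The crossing is abrupt.** Let $V=-\Gamma\partial_\Gamma W$. Differentiating the eigenvalue equation gives $\mathcal LV=\text{const}-F$. Here $\mathcal L$ generates the Markov chain in which site $i$ flips up at rate $\Gamma r_i(x)$ and down at rate $\Gamma/r_i(x)$.

Since $r_i$ is increasing, two copies $X_t\le X_t'$ that initially differ only at $i$ can be coupled to stay ordered. By (7), their disagreement at $i$ disappears at rate at most $2\Gamma+S$. Thus

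$$\nabla_iV=\int_0^\infty\mathbb E\big[F(X_t')-F(X_t)\big]\,dt\ge\frac1{k(2\Gamma+S)} .$$

Within $[1/4,\Gamma_2+1/4]$, lowering $\Gamma$ by $\epsilon$ therefore multiplies every $\rho_j$ by at least $e^{c'\epsilon}$, with $c'>0$ independent of $N$. It multiplies $P_+/P_-$ by at least $e^{2\beta c'\epsilon wN}$.

Hence $P_+(\Gamma_N-\epsilon)\to1$ and $P_-(\Gamma_N+\epsilon)\to1$. Since $\mu_\beta=2E_\beta n/N-1$, Theorem 3 follows. ∎

## Appendix D: Continuity in ferromagnets

By the Trotter formula, $\nu_1$ is a limit of last-layer marginals of finite classical Ising ferromagnets. The coupling between layers increases as $\Gamma$ decreases. The measure $\nu_2$ is obtained by attaching a second copy to the last layer. Griffiths' inequalities therefore apply, and give $0\le\langle\sigma_A\rangle_1\le\langle\sigma_A\rangle_2$.

Let $D$ denote $-\partial_\Gamma$ or $\partial_h$. Griffiths' inequalities also give $D\langle\sigma_A\rangle_1\ge0$ for every $A$. Differentiate $\Lambda=E_1F$, using

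$$-\partial_\Gamma\Lambda=\sum_i\big(1-\langle\hat\sigma_i^x\rangle\big)\le N,\qquad\partial_h\Lambda=N\mu_2\le N .$$

In both cases $\sum_AJ_AD\langle\sigma_A\rangle_1\le N$. Translation invariance then gives

$$D\langle\sigma_{A_j}\rangle_1\le1/J .\tag{D1}$$

Lebowitz's inequality [12] states that, for ferromagnets whose primed couplings dominate the unprimed ones,

$$\langle\sigma_B\rangle'-\langle\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_A\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_A\sigma_B\rangle .$$

It passes to the Trotter limit. Its infinitesimal form implies

$$\langle\sigma_A\rangle_1\,D\langle\sigma_A\sigma_B\rangle_1\le D\langle\sigma_A\rangle_1+D\langle\sigma_B\rangle_1 .\tag{D2}$$

To bound $\langle\sigma_A\rangle_1$ from below for $A=A_j$, keep only the term $J\sigma_A$ in $F$. Then $\sigma_A$ is a two-state system flipping at rate $|A|\Gamma$, and Griffiths' inequality gives

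$$\langle\sigma_A\rangle_1\ge\frac{\sqrt{J^2+|A|^2\Gamma^2}-|A|\Gamma}J\ge\frac1{1+2k\Gamma/J}.$$

Induction on $\ell$, using (D1) and (D2), proves Theorem 4. ∎

## Appendix E: The critical power-law chain

Fix $\Gamma'\in(\Gamma_c,2\Gamma_c)$ and $h=0$. Let $\hat G(p)$ be the ground-state structure factor at wave number $p\ne0$.

The periodized power law is reflection positive. Gaussian domination [20] therefore bounds the static susceptibility by $C/(\hat J(0)-\hat J(p))\le C|p|^{-\alpha}$. The first spectral moment, given by the double commutator with $H$, is at most $2\Gamma'$. Cauchy–Schwarz applied to the spectral measure gives $\hat G(p)\le C|p|^{-\alpha/2}$.

There is no long-range order above $\Gamma_c$, so the zero mode does not contribute as $N\to\infty$. For every integer $R\ge1$, uniformly in $\Gamma'$,

$$\limsup_N\frac1{R^2}\sum_{i,j=1}^R\langle\sigma_i\sigma_j\rangle_{2,\Gamma',0}\le C\int_0^\pi p^{-\alpha/2}\min\{1,(Rp)^{-2}\}\,dp\le CR^{-1+\alpha/2}.\tag{E1}$$

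Now put

$$\Delta_r=\langle\sigma_0\sigma_r\rangle_{1,\Gamma_c,h}-\langle\sigma_0\sigma_r\rangle_{1,\Gamma',0}.$$

By Appendix D, $\Delta_r\ge0$ and $\Delta_r\ge\mu_1^2-\langle\sigma_0\sigma_r\rangle_{2,\Gamma',0}$, where $\mu_1$ and $\mu_2$ are evaluated at $(\Gamma_c,h)$. The sum rule and the convexity of $\Lambda$ in $h$ give, for $N>2R$,

$$R^{-1-\alpha}\sum_{r=1}^R\Delta_r\le\frac12\sum_{r\ne0}J_r\Delta_r\le\frac{\Lambda(\Gamma_c,h)-\Lambda(\Gamma',0)}N\le h\mu_2+\Gamma'-\Gamma_c .$$

Since $\Delta_0=0$, we also have $R^{-2}\sum_{i,j=1}^R\Delta_{i-j}\le2R^{-1}\sum_{r=1}^R\Delta_r$. Insert (E1), let $N\to\infty$, and then let $\Gamma'\downarrow\Gamma_c$:

$$\mu_1^2\le CR^{-1+\alpha/2}+2R^\alpha h\mu_2 .$$

If $\mu_1>0$, choose the smallest $R$ for which the first term on the right is at most $\mu_1^2/2$. Then $R\le C\mu_1^{-4/(2-\alpha)}$, and hence $\mu_1^{(4+2\alpha)/(2-\alpha)}\le Ch\mu_2$. This is Theorem 5. ∎
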